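\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zs}{\mathbb Z^d_*}
\allowdisplaybreaks

\begin{document}
\title[The critical exponent on lattices]{Green Testing and the Critical Exponent of the Lane--Emden Equation on Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of the Lane--Emden equation
\[
-\Delta u=u^q,\qquad q>1,
\]
on integer lattices, with no condition at infinity. Existence and nonexistence are both known to occur between the Serrin and Sobolev exponents, but it has been open whether a single exponent separates them. We prove that one does on $\Z^3$: there is $q_c\in(3,4)$ such that a positive solution exists if and only if $q\ge q_c$. At $q=q_c$ the solution is unique up to translation. The same statements hold in every dimension $d\ge3$ for spread-out lattices of large range $L$, where $q_c-d/(d-2)\asymp L^{-2d/(d-2)}$.

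The proof rests on a Green test for the equation, which also characterizes $q_c$. The test comes from removing a rank-one term from the symmetrized Green function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Liouville theorem for a superlinear elliptic problem identifies the exponents for which positive entire solutions exist. In $\mathbb R^d$, $d\ge3$, the inequality $-\Delta u\ge u^q$ has a positive solution exactly when $q$ exceeds the Serrin exponent $d/(d-2)$. The equation $-\Delta u=u^q$ has one exactly when $q$ is at least the Sobolev exponent $(d+2)/(d-2)$; the nonexistence is due to Gidas and Spruck \cite{GS81}. Caffarelli, Gidas and Spruck \cite{CGS89} showed that the solution at the threshold is unique up to translations and dilations.

On graphs the inequality is well understood. Gu, Huang and Sun \cite{GHS23} found that its critical exponent on $\Z^d$ is again $d/(d-2)$. Gu, Hao, Huang and Sun \cite{GHHS} proved a sharp volume criterion on arbitrary weighted graphs, and showed that solvability is equivalent to the Green test $G(g^q)\le Cg$. For volume criteria on manifolds, see \cite{GSV20,QS26}.

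This paper concerns the equation
\begin{equation}\label{LE}
-\Delta u=u^q\qquad\text{in }\Z^d,\quad d\ge3 .
\end{equation}
Hua and Li \cite{HL21} constructed positive solutions above the Sobolev exponent and conjectured that there are none below it. The range between the two classical exponents was raised as an open problem in \cite{GHS23,CHZ25}. He and Ji \cite{HJ26} obtained a solution at the Sobolev exponent. Garay and Novoa \cite{GN26} then showed that both existence and nonexistence occur strictly inside the range; a quantitative nonexistence result is in \cite{Quant26}. As noted in \cite{GN26}, if a single critical exponent exists, it must lie strictly between the classical ones.

These results do not show that such an exponent exists. For the inequality, monotonicity in $q$ is immediate, because solutions are bounded by $1$. For the equation, a solution with one exponent is only a supersolution with a larger one, and there is no positive subsolution below it. The lattice also has no dilations, so the Euclidean Pohozaev identity and Kelvin transform are unavailable.

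We now give the main results. Let $S\subset\Z^d\setminus\{0\}$ be a finite generating set, invariant under the group $\mathcal O$ of signed permutations of the coordinates. Put
\[
Pu(x)=\frac1{|S|}\sum_{e\in S}u(x+e),\qquad \Delta=P-I .
\]
The \emph{standard lattice} has $S=\{\pm e_1,\dots,\pm e_d\}$. The \emph{spread-out lattice of range $L$} has $S=\{-L,\dots,L\}^d\setminus\{0\}$. Using the unnormalized Laplacian would only multiply the solutions by a constant.

\begin{theorem}\label{thm:Z3}
On the standard lattice $\Z^3$ there is a number $q_c\in(3,4)$ with the following properties.
\begin{enumerate}
\item[(i)] If $1<q<q_c$, then \eqref{LE} has no positive solution.
\item[(ii)] If $q=q_c$, then \eqref{LE} has exactly one positive solution up to translation. A translate of it is $\mathcal O$-invariant.
\item[(iii)] If $q>q_c$, then \eqref{LE} has a positive solution.
\end{enumerate}
\end{theorem}

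No decay, symmetry, stability or finiteness of energy is assumed. Thus Theorem~\ref{thm:Z3} is the counterpart on $\Z^3$ of the theorems of \cite{GS81} and \cite{CGS89}. The Serrin and Sobolev exponents of $\Z^3$ are $3$ and $5$, so the threshold lies in the lower half of the gap.

\begin{theorem}\label{thm:spread}
Let $d\ge3$. There is $L_0(d)$ such that, on the spread-out lattice of any range $L\ge L_0(d)$, statements \textnormal{(i)--(iii)} hold with a number $q_c=q_c(d,L)$. Moreover,
\[
q_c(d,L)-\frac d{d-2}\asymp L^{-2d/(d-2)},
\]
with constants depending only on $d$.
\end{theorem}

In particular, the critical exponent of the equation takes infinitely many values on Cayley graphs of the same group. That of the inequality is $d/(d-2)$ on all of them.

Both theorems come from a Green test for the equation. Let $g(x)=\sum_{n\ge0}P^n(0,x)$ be the Green function, $g_0=g(0)$, and $\Zs=\Z^d\setminus\{0\}$. Set
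\[
\bar g(x,y)=\frac1{|\mathcal O|}\sum_{\iota\in\mathcal O}g(x-\iota y).
\]
We assume that, for some $\gamma\in(0,g_0)$,
\begin{equation}\tag{K}\label{K}
g(x)g(y)\le\gamma\,\bar g(x,y),\qquad x,y\in\Zs .
\end{equation}
On the standard lattice this holds in every dimension $d\ge3$ with $\gamma=g_0-1$; see Lemma~\ref{lem:K}. On $\Zs$ define
\[
\theta=g_0-\gamma,\qquad h=g/\gamma,\qquad K(x,y)=\bar g(x,y)-\gamma h(x)h(y)\ge0,
\]
and write $K\phi(x)=\sum_{y\ne0}K(x,y)\phi(y)$. For $z>0$, let $w_{q,z}:\Zs\to[0,\infty]$ be the smallest function satisfying $w\ge h+zK(w^q)$. Finally, for $0<\lambda\le1/g_0$, put
\[
N_q(z)=z\sum_{x\ne0}h\,w_{q,z}^q,\qquad
z_q(\lambda)=\lambda(1-\theta\lambda)^{q-1},\qquad
B(\lambda)=\frac{1-g_0\lambda}{\gamma(1-\theta\lambda)} .
\]

\begin{theorem}\label{thm:test}
Assume \eqref{K} and let $q>1$. The following are equivalent.
\begin{enumerate}
\item[(I)] Equation \eqref{LE} has a positive solution with $q\theta u(o)^{q-1}\ge1$ at some vertex $o$.
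\item[(II)] For some $\lambda\ge1/(q\theta)$ there is $v>0$ with $v(0)=1$ such that $-\Delta v\ge\lambda v^q$ in $\Z^d$, with equality at the origin.
\item[(III)] For some $\lambda\in[1/(q\theta),1/g_0]$,
\begin{equation}\label{test}
N_q(z_q(\lambda))\le B(\lambda).
\end{equation}
\end{enumerate}
If these statements hold for $q$, they hold for every larger exponent.
\end{theorem}

\begin{remark}
In Theorems~\ref{thm:Z3} and \ref{thm:spread}, $q_c$ is the least $q$ for which \textnormal{(III)} holds. On the standard lattice with $d\ge4$, Theorem~\ref{thm:test} applies, but we do not prove that there is a single critical exponent. What is missing there is a lower bound for the height of solutions; see Proposition~\ref{prop:threshold}.
\end{remark}

The idea is as follows. Averaging over $\mathcal O$ about a vertex turns any solution into a symmetric supersolution that still solves the equation at the center. Extra source away from the center lowers the value required at the center. By \eqref{K}, the net effect on all other vertices is nevertheless positive, provided the center is high enough. This restores a comparison principle. We then prove that every solution in the relevant range of $q$ has such a high vertex.

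Minimal solutions and their convexity properties are classical tools; see \cite{BC98,KV99}. Uniqueness at the threshold is in the spirit of Martel's theorem on extremal solutions \cite{Ma97}, though our constraint at the origin is not convex. The height bound on $\Z^3$ uses the duality method of Baras and Pierre \cite{BP85}. It requires evaluating explicit expressions at finitely many points, and we record those values.

Section~\ref{sec:pre} contains preliminaries, and Section~\ref{sec:test} proves Theorem~\ref{thm:test}. Section~\ref{sec:threshold} reduces the sharp threshold and the uniqueness to two estimates. These are proved for $\Z^3$ in Section~\ref{sec:Z3} and for spread-out lattices in Section~\ref{sec:spread}.

\section{Preliminaries}\label{sec:pre}

\subsection{Green functions and supersolutions}

Write $Gf(x)=\sum_yg(x-y)f(y)$. We use the standard facts that $g(x)\asymp(1+|x|)^{2-d}$ and that bounded harmonic functions are constant; see \cite{LL10}. The first gives
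\begin{equation}\label{Gp}
G(g^p)\le C_p\,g,\qquad p>\frac d{d-2}.
\end{equation}
By the volume criterion of \cite{GHHS}, a graph with $\sum_n n^{2q-1}\mu(B(o,n))^{1-q}=\infty$ carries no positive solution of $-\Delta u\ge u^q$. Hence \eqref{LE} has no positive solution when $1<q\le d/(d-2)$.

\begin{lemma}\label{lem:rep}
Let $\lambda>0$, $q>1$, $v>0$, and $f=-\Delta v\ge\lambda v^q$. Then $\lambda v^{q-1}<1$ and $v=Gf$.
\end{lemma}

\begin{proof}
We have $\lambda v^q\le v-Pv<v$. The sequence $P^nv$ decreases to a bounded harmonic function, which is a constant $k\ge0$, and $v=Gf+k$. Since $f\ge\lambda k^q$ and $\sum g=\infty$, we must have $k=0$.
\end{proof}

In particular, positive solutions of \eqref{LE} are smaller than $1$. A nonnegative solution that vanishes at one vertex vanishes everywhere. Taking a pointwise limit of translates therefore gives the following.

\begin{lemma}\label{lem:max}
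If $u$ is a positive solution of \eqref{LE}, there is a positive solution $\tilde u$ with $\tilde u(0)=\max\tilde u=\sup u$.
\end{lemma}

If $u$ solves \eqref{LE}, then $v=u/u(0)$ satisfies $v(0)=1$ and $-\Delta v=\lambda v^q$ with $\lambda=u(0)^{q-1}$. We use this normalization throughout. A bar denotes the average of a function over $\mathcal O$.

\subsection{The condition (K)}

On the standard lattice put $g_1=g(e_1)=g_0-1$.

\begin{lemma}\label{lem:K}
The standard lattice satisfies \eqref{K} with $\gamma=g_1$, so that $\theta=1$.
\end{lemma}

\begin{proof}
Fix $y\ne0$. The function $\bar g(\cdot,y)$ is $\mathcal O$-invariant, superharmonic, and harmonic at $0$. It therefore takes the value $\bar g(0,y)=g(y)$ at every neighbor of $0$. So $\bar g(\cdot,y)-g(y)g/g_1$ vanishes on $\{|x|=1\}$, is superharmonic on $\{|x|>1\}$, and tends to $0$ at infinity. By the minimum principle it is nonnegative on $\Zs$.
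\end{proof}

\section{Proof of Theorem \ref{thm:test}}\label{sec:test}

The function $w_{q,z}$ is the increasing limit of the iteration $w\mapsto h+zK(w^q)$ started from $0$. It is $\mathcal O$-invariant and satisfies $w_{q,z}=h+zK(w_{q,z}^q)$.

\begin{lemma}\label{lem:N}
The function $N_q$ is nondecreasing, and $\log N_q$ is a convex function of $\log z$. If $N_q(z_1)<\infty$, then $N_q$ is continuous on $(0,z_1]$.
\end{lemma}

\begin{proof}
The iteration shows that $N_q$ is nondecreasing and left-continuous. Let $w=w_{q,z}$, $\tilde w=w_{p,\zeta}$ and $0<\tau<1$. By H\"older's inequality, $W=w^{1-\tau}\tilde w^\tau$ satisfies
\begin{equation}\label{holder}
\begin{gathered}
W\ge h+z^{1-\tau}\zeta^\tau K\bigl(w^{q(1-\tau)}\tilde w^{p\tau}\bigr),\\
z^{1-\tau}\zeta^\tau\sum_{x\ne0}h\,w^{q(1-\tau)}\tilde w^{p\tau}\le N_q(z)^{1-\tau}N_p(\zeta)^\tau .
\end{gathered}
\end{equation}
Taking $p=q$ and using minimality gives the convexity. Convexity and left-continuity give the last assertion.
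\end{proof}

\begin{lemma}\label{lem:reduce}
Assume \eqref{K}.
\begin{enumerate}
\item[(a)] Let $\lambda>0$, $v>0$, $v(0)=1$, and $-\Delta v\ge\lambda v^q$, with equality at $0$. Then $\lambda<1/g_0$ and \eqref{test} holds. If equality holds in \eqref{test}, then $-\Delta v=\lambda v^q$ everywhere and
\begin{equation}\label{form}
v=(1-\theta\lambda)\,w_{q,z_q(\lambda)}\qquad\text{on }\Zs .
\end{equation}
\item[(b)] If $0<\lambda<1/g_0$ and equality holds in \eqref{test}, then \eqref{form} and $v(0)=1$ define a positive solution of $-\Delta v=\lambda v^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=1-\theta\lambda$, $z=z_q(\lambda)$ and $w=w_{q,z}$. Suppose that $f\ge0$ is $\mathcal O$-invariant, $f(0)=\lambda$ and $Gf(0)=1$. Then $\gamma\sum_{y\ne0}hf=1-g_0\lambda$. Consequently, on $\Zs$,
\begin{equation}\label{split}
Gf=\lambda\gamma h+\gamma h\sum_{y\ne0}hf+Kf=ah+Kf .
\end{equation}

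(a) Let $f=-\Delta v$. By Lemma~\ref{lem:rep}, $1=Gf(0)>g_0\lambda$. By Jensen's inequality, $\bar f\ge\lambda\overline{v^q}\ge\lambda\bar v^q$. Applying \eqref{split} to $\bar f$, we see that $W=\bar v/a$ satisfies $W\ge h+zK(W^q)$. Hence $W\ge w$, and
\[
B(\lambda)=\frac1a\sum_{x\ne0}hf\ge\frac\lambda a\sum_{x\ne0}h\,\overline{v^q}\ge z\sum_{x\ne0}hW^q\ge N_q(z).
\]
If the two ends are equal, the three inequalities give in turn $f=\lambda v^q$, $v=\bar v$ (by strict convexity), and $W=w$.

(b) Since $N_q(z)<\infty$, the function $v$ is finite. Let $f=\lambda v^q$. Then $Gf(0)=g_0\lambda+\gamma aN_q(z)=1$. By \eqref{split}, $Gf=a(h+zK(w^q))=v$ on $\Zs$. So $v=Gf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Translation and normalization give (I)$\Rightarrow$(II). Lemma~\ref{lem:reduce}(a) gives (II)$\Rightarrow$(III).

Suppose that \eqref{test} holds at $\lambda_0\ge1/(q\theta)$. The function $z_q$ is positive and strictly decreasing on $[1/(q\theta),1/g_0]$. By Lemma~\ref{lem:N}, $N_q\circ z_q$ is therefore finite and continuous on $[\lambda_0,1/g_0]$. At $\lambda=1/g_0$ it is positive, while $B$ vanishes. So equality holds in \eqref{test} for some $\lambda\in[\lambda_0,1/g_0)$. With $v$ from Lemma~\ref{lem:reduce}(b), the function $u=\lambda^{1/(q-1)}v$ satisfies (I).

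Finally, assume (I) and let $q'>q$. By Lemma~\ref{lem:max} we may suppose that $u$ is maximal at $0$. Then $v\le1$, so $-\Delta v=\lambda v^q\ge\lambda v^{q'}$, with equality at $0$. Also $\lambda\ge1/(q\theta)>1/(q'\theta)$. This is (II) for $q'$.
\end{proof}

\section{The threshold and uniqueness}\label{sec:threshold}

We assume \eqref{K} throughout this section. A strict inequality in the test allows the exponent to be lowered.

\begin{lemma}\label{lem:slack}
Suppose that $N_q(z_q(\lambda))<B(\lambda)$ for some $\lambda\in[1/(q\theta),1/g_0]$. Then \textnormal{(III)} holds for some exponent smaller than $q$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:test}, \eqref{LE} has a positive solution, so $q>d/(d-2)$. Fix $p\in(d/(d-2),q)$. Since $K\le\bar g$, \eqref{Gp} gives $\zeta>0$ with $h+\zeta K((2h)^p)\le2h$. Thus $\tilde w=w_{p,\zeta}\le2h$ and $N_p(\zeta)<\infty$.

Let $z=z_q(\lambda)$, $w=w_{q,z}$, $W=w^{1-\tau}\tilde w^\tau$, and
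\[
q_\tau=q-\tau(q-p),\qquad z_\tau=2^{-\tau(q-p)}z^{1-\tau}\zeta^\tau .
\]
Since $\tilde w\le2h\le2W$, we have
\[
w^{q(1-\tau)}\tilde w^{p\tau}=W^q\tilde w^{-\tau(q-p)}\ge2^{-\tau(q-p)}W^{q_\tau}.
\]
By \eqref{holder} and minimality,
\[
N_{q_\tau}(z_\tau)\le N_q(z)^{1-\tau}N_p(\zeta)^\tau .
\]
Choose $\lambda'>\lambda$ so close to $\lambda$ that $N_q(z)<B(\lambda')$. Then $z_q(\lambda')<z$. For small $\tau>0$ it follows that $\lambda'>1/(q_\tau\theta)$, $z_{q_\tau}(\lambda')<z_\tau$, and $N_{q_\tau}(z_\tau)<B(\lambda')$.
\end{proof}

Put
\[
\lambda_*(q)=(q\theta g_0)^{-1/2}.
\]
This is the geometric mean of $1/(q\theta)$ and $1/g_0$. So $\lambda_*(q)<\lambda<1/g_0$ implies $\lambda_*(q)>1/(q\theta)$.

\begin{proposition}\label{prop:threshold}
Suppose that $q_1>1$ has the following two properties.
\begin{enumerate}
\item[(A)] $N_{q_1}(z_{q_1}(\lambda))<B(\lambda)$ for some $\lambda\in[1/(q_1\theta),1/g_0]$.
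\item[(B)] For $1<q\le q_1$, every positive solution of \eqref{LE} satisfies $\sup u^{q-1}>\lambda_*(q)$.
\end{enumerate}
Then statements \textnormal{(i)--(iii)} of Theorem~\ref{thm:Z3} hold with some $q_c\in(d/(d-2),q_1)$.
\end{proposition}

\begin{proof}
Let $E$ be the set of $q>1$ for which \eqref{LE} has a positive solution, and let $q_c=\inf E$. By (A) and Lemma~\ref{lem:slack}, $q_c<q_1$.

Let $q\in E$, $q\le q_1$. By (B), a solution has a vertex $o$ with $u(o)^{q-1}>\lambda_*(q)$. By Lemma~\ref{lem:reduce}(a), $u(o)^{q-1}<1/g_0$. Hence (I) holds, and Theorem~\ref{thm:test} gives $[q,\infty)\subset E$. This proves (i) and (iii).

Now let $q\downarrow q_c$ and translate these vertices to the origin. The solutions are bounded by $1$ and bounded below at the origin. A subsequence converges to a positive solution with exponent $q_c$. Thus $q_c\in E$, and in particular $q_c>d/(d-2)$.

It remains to prove uniqueness. Let $q=q_c$. By Lemma~\ref{lem:slack} and the definition of $q_c$,
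\begin{equation}\label{noslack}
N_q(z_q(\lambda))\ge B(\lambda),\qquad \lambda_*(q)<\lambda<1/g_0 .
\end{equation}
Let $u$ be any positive solution, translated so that $\lambda=u(0)^{q-1}>\lambda_*(q)$. By Lemma~\ref{lem:reduce}(a) and \eqref{noslack}, equality holds in \eqref{test}. Hence $u$ is given by \eqref{form}. In particular, it is $\mathcal O$-invariant and determined by $\lambda$.

We claim that equality in \eqref{noslack} holds for at most one $\lambda$. Along the curve $\lambda\mapsto(z_q(\lambda),B(\lambda))$,
\[
\frac{d\log B}{d\log z}=\frac{\gamma\lambda}{(1-g_0\lambda)(q\theta\lambda-1)}
=\frac{\gamma}{q\theta+g_0-\lambda^{-1}-q\theta g_0\lambda}.
\]
For $\lambda>\lambda_*(q)$ this is strictly increasing in $\lambda$, hence strictly decreasing in $z$. So $\log B$ is strictly concave in $\log z$. By Lemma~\ref{lem:N}, $\log N_q-\log B$ is strictly convex where it is finite. It would be negative between two zeros, contrary to \eqref{noslack}.
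\end{proof}

\section{Existence and nonexistence in \texorpdfstring{$\Z^3$}{Z3}}\label{sec:Z3}

We verify (A) and (B) with $q_1=4$ on the standard lattice $\Z^3$. We write $s=|x|^2$ and label an $\mathcal O$-orbit by a representative, such as $210$ for $(2,1,0)$. The values $s=0,1,\dots,6$ each correspond to one orbit, of size $1,6,12,8,6,24,24$ respectively. The value $s=7$ does not occur.

\subsection{The Green function}

The values of $g$ are known in closed form \cite{Wa39,GB00}. To six decimals, those with $s\le12$ are as follows.
\[
\begin{array}{c|c||c|c||c|c}
x&g(x)&x&g(x)&x&g(x)\\\hline
000&1.516386&210&0.215590&310&0.153139\\
100&0.516386&211&0.191792&311&0.144196\\
110&0.331149&220&0.168331&222&0.135908\\
111&0.261470&221&0.156952&&\\
200&0.257336&300&0.165271&&
\end{array}
\]

\begin{lemma}\label{lem:g}
If $s\notin\{0,1,4\}$, then $g(x)\le1/(2|x|)$.
\end{lemma}

\begin{proof}
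For $s\le12$ this follows from the table. Let $s\ge13$ and $r=|x|$. In terms of modified Bessel functions,
\[
g(x)=3\int_0^\infty e^{-3\tau}I_{|x_1|}(\tau)I_{|x_2|}(\tau)I_{|x_3|}(\tau)\,d\tau .
\]
For each $\tau>0$, the function $\nu\mapsto I_{\sqrt\nu}(\tau)$ is completely monotone on $[0,\infty)$ \cite{HW74,Yor80}. It is therefore log-convex, and the product of the three Bessel functions is at most $I_0^2I_r$. With $Y=\sqrt{2\pi\tau}\,e^{-\tau}I_0(\tau)$, we get
\[
g(x)\le\frac3{2\pi}\int_0^\infty Y^2e^{-\tau}I_r(\tau)\,\frac{d\tau}\tau .
\]

Now $e^{-\tau}I_0(\tau)=\frac{2\tau}\pi\int_0^\infty e^{-\tau t}\arcsin\min\{1,\sqrt{t/2}\}\,dt$. For $w\ge0$,
\[
\arcsin\min\{1,w\}\le w+\min\Bigl\{\tfrac16w^3+\bigl(\tfrac\pi2-\tfrac76\bigr)w^5,\ \bigl(\tfrac\pi2-1\bigr)w^3\Bigr\}.
\]
Hence $Y-1\le\min\{\frac1{8\tau}+\frac{0.3789}{\tau^2},\frac{0.4281}\tau\}$, and so $Y^2\le1+\frac1{4\tau}+\frac{0.942}{\tau^2}$.

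For $k=0,1,2$, the integral $r\int_0^\infty e^{-\tau}I_r(\tau)\tau^{-1-k}d\tau$ equals $1$, $\frac1{s-1}$ and $\frac3{(s-1)(s-4)}$ respectively. Therefore
\[
r\,g(x)\le\frac3{2\pi}\Bigl(1+\frac1{48}+\frac{2.826}{108}\Bigr)=\frac3{2\pi}\cdot1.047<\frac12 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:T}
Let $T(t)=\sum_x(g(x)-t)_+$. If $0<t\le0.16$, then $T(t)\le\frac1{4t^2}+1$.
\end{lemma}

\begin{proof}
We have $\Delta(g-t)_+=\omega-\delta_0$, where
\[
\omega=\frac16\sum_{\substack{x\sim y\\ g(x)>t\ge g(y)}}\bigl[(t-g(y))\delta_x+(g(x)-t)\delta_y\bigr].
\]
Since $(g-t)_+$ has finite support, $\omega$ has mass one. Since $\Delta|x|^2=1$, summation by parts gives $T(t)=\sum_x|x|^2\omega(x)$.

Normalize the contribution of one edge to a probability measure. Under it, $g$ has mean $t$. All vertices with $s\le4$ and all their neighbors have $g>0.16$. So both endpoints have $s\ge5$, and Lemma~\ref{lem:g} shows that the harmonic mean $m_{-1}$ of $|x|$ is at most $1/(2t)$.

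Let $r_1,r_2\ge2$ be the norms of the endpoints, and let $m$ and $\sigma^2$ be the mean and variance of $|x|$. Put $m'=r_1+r_2-m$. A direct computation gives $m-m_{-1}=\sigma^2/m'$. Since $|r_1-r_2|\le1$, we have $\sigma^2\le\frac14$ and $m\le\frac32m'$. Thus
\[
m^2+\sigma^2\le m_{-1}^2+\frac{2m\sigma^2}{m'}+\sigma^2\le\frac1{4t^2}+1 .
\]
Averaging over the edges proves the lemma.
\end{proof}

\subsection{A supersolution for \texorpdfstring{$q=4$}{q=4}}

\begin{lemma}\label{lem:A}
Property \textnormal{(A)} holds with $q_1=4$ and $\lambda=0.57$.
\end{lemma}

\begin{proof}
Let $v(0)=1$, let $v=0.43$ for $s=1$, and let
\[
v=0.7\,g+0.14\,\Psi,\qquad\Psi=(s+4)^{-2/5},\qquad\text{for }s\ge2 .
\]
Then $-\Delta v(0)=0.57$. By Lemma~\ref{lem:reduce}(a), it suffices to show that $-\Delta v\ge0.57v^4$ on $\Z^3_*$, with strict inequality somewhere. For $1\le s\le6$ the table of $g$ gives:
\[
\begin{array}{c|cccccc}
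x&100&110&111&200&210&211\\\hline
10^3(-\Delta v)\ge&23.0&4.71&2.22&2.39&1.24&1.01\\
10^3\cdot0.57v^4\le&19.5&4.63&2.14&1.93&1.09&0.75
\end{array}
\]

Let $s\ge8$, so that $-\Delta v=-0.14\,\Delta\Psi$. Put $R=s+5$ and $\xi=5/R\le5/13$. The neighbors of $x$ carry the values $\Psi=(R\pm2x_i)^{-2/5}$. The Taylor coefficients of $(1-w)^{-2/5}$ are positive and decreasing, with $c_1=0.4$, $c_2=0.28$ and $c_4=0.1904$. Set $\eta=4s/R^2\le1/5$. Since $\sum_ix_i^{2k}\le s^k$,
\[
R^{2/5}\Psi\ge1+\frac{c_1}R+\frac{c_2}{R^2},\qquad
R^{2/5}P\Psi\le1+\frac13\Bigl(c_2\eta+\frac54c_4\eta^2\Bigr).
\]
Subtracting, and using $s=(1-\xi)R$, we obtain
\[
R^{7/5}(-\Delta\Psi)\ge0.0266+0.175\xi+0.41\xi^2\ge\max\{0.0266,\ 0.152\sqrt\xi,\ 0.38\xi\}.
\]
The last step uses the arithmetic--geometric mean inequality and $\xi^2\ge0.18\xi-0.0081$.

On the other hand, Lemma~\ref{lem:g} gives $\frac{0.57}{0.14}R^{7/5}v^4\le D(\xi)$, where
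\[
D(\xi)=\frac{57}{14}\Bigl(0.35\,(\xi/5)^{3/20}(1-\xi)^{-1/2}+0.14\,(\xi/5)^{1/20}(1-\xi/5)^{-2/5}\Bigr)^4 .
\]
This is a sum of positive powers of $\xi$ with positive coefficients. So $D$ is increasing, and $\xi^{-k}D(\xi)$ is convex in $\log\xi$ for every $k$. We have
\[
D(1/25)<0.0263,\qquad D(1/6)<0.0611,\qquad D(5/13)<0.1403 .
\]
Checking endpoints gives $D\le0.0266$ on $(0,\frac1{25}]$, $D\le0.152\sqrt\xi$ on $[\frac1{25},\frac16]$, and $D\le0.38\xi$ on $[\frac16,\frac5{13}]$.
\end{proof}

\subsection{Two estimates for supersolutions}

In this subsection $v>0$ and $f=-\Delta v\ge\lambda v^4$, with $\lambda>0$. Put
\[
U(t)=\sum_x\min\{g(x),t\}f(x).
\]
Suppose that $\Phi\to0$ at infinity, that $\rho\ge0$ is summable, that $\chi\ge0$, and that
\[
-\Delta\Phi\le\rho,\qquad\min\{g,t\}+\chi\le\Phi .
\]
The maximum principle gives $\Phi\le G\rho$. By Lemma~\ref{lem:rep}, $\sum\Phi f\le\sum\rho v<\infty$. Hence
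\begin{equation}\label{dual}
U(t)\le\sum_x(\rho v-\lambda\chi v^4).
\end{equation}
Wherever $\chi>0$, Young's inequality gives
\begin{equation}\label{young}
\rho v-\lambda\chi v^4\le\tfrac34(4\lambda)^{-1/3}\rho^{4/3}\chi^{-1/3}.
\end{equation}

For a parameter $b\ge4$, we now write
\[
R=s+b^2,\qquad\xi=b^2/R,\qquad\phi=(R-1)^{-1/2}.
\]
The neighbors of $x$ carry the values $\phi=(R\pm2x_i)^{-1/2}$. Expanding to fourth order and using $\sum_ix_i^4\ge s^2/3$, we get
\[
R^{1/2}P\phi\ge1+\frac s{2R^2}+\frac{35s^2}{72R^4}.
\]
Since $R\ge16$, we also have $R^{1/2}\phi\le1+\frac1{2R}+\frac2{5R^2}$. Therefore
\begin{equation}\label{plummer}
-\Delta\phi\le R^{-5/2}\Bigl(\frac{b^2}2+\frac25-\frac{35}{72}(1-\xi)^2\Bigr).
\end{equation}

The sums below are controlled by the following lemma. Put
\[
J=\pi^{3/2}\frac{\Gamma(5/3)}{\Gamma(19/6)}<2.14356,\qquad m_j=\prod_{i=0}^{j-1}\frac{10+6i}{19+6i}.
\]
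In particular, $m_0=1$, $m_1=10/19$, $m_2=32/95$ and $m_{20}<0.025323$.

\begin{lemma}\label{lem:poisson}
We have $\sum_{x\in\Z^3}\xi^{19/6+j}\le\kappa Jm_jb^3$, where one may take $\kappa=1.002$ if $b=4$, $j\le1$; $\kappa=1.001$ if $b\ge6$, $j\le2$; and $\kappa=1.015$ if $b\ge6$, $j=20$.
\end{lemma}

\begin{proof}
By Poisson summation and $e^{-w}\le4e^{-2}w^{-2}$,
\[
\sum_{k\in\Z}e^{-\tau k^2}=\sqrt{\pi/\tau}\sum_{k\in\Z}e^{-\pi^2k^2/\tau}\le\sqrt{\pi/\tau}\,\bigl(1+\tau^2/83\bigr).
\]
Insert this in $\xi^p=b^{2p}\Gamma(p)^{-1}\int_0^\infty\tau^{p-1}e^{-\tau(b^2+s)}d\tau$, with $p=19/6+j$. The bound follows with $\kappa=\mathbb E(1+X^2/83)^3$, where $X$ has the gamma distribution of shape $5/3+j$ and rate $b^2$. The moments of $X$ give the stated values.
\end{proof}

The first estimate is uniform over all large scales.

\begin{lemma}\label{lem:large}
For $0<t\le1/3$,
\[
\lambda U(t)^3\le0.372\,t^2(1+t^2/5)^4 .
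\]
\end{lemma}

\begin{proof}
Take $b=2/t\ge6$ and
\[
\Phi=\tfrac94\phi,\qquad\rho=\tfrac98b^2(1+t^2/5)R^{-5/2},\qquad\chi=R^{-1/2}M(\xi)^{-3},
\]
where $M(\xi)=0.835+0.16\xi^2+2.85\xi^{20}$. By \eqref{plummer}, $-\Delta\Phi\le\rho$. To apply \eqref{dual}, it is enough to show that
\begin{equation}\label{major}
R^{1/2}\min\{g,t\}\le\tfrac94-M(\xi)^{-3}.
\end{equation}

If $\xi\ge15/16$, then $R^{1/2}t=2\xi^{-1/2}<2.0656$ and $M(\xi)^{-3}<0.1836$, so \eqref{major} holds.

If $\xi<15/16$, then $s\ge3$. By Lemma~\ref{lem:g} and the table, $R^{1/2}g\le k(1-\xi)^{-1/2}$, where $k=0.5$ unless $s=4$. If $s=4$, then $\xi\ge0.9$ and we can take $k=0.515$. So it suffices to check that
\[
M(\xi)\ge F(\xi):=\bigl(\tfrac94-k(1-\xi)^{-1/2}\bigr)^{-1/3},
\]
with $k=0.5$ on $[0,0.9]$ and $k=0.515$ on $[0.9,15/16]$. Both $M$ and $F$ are convex. On each interval below, the tangent to $M$ at $\xi_0$ lies above $F$ at both endpoints, hence on the whole interval.
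\[
\begin{array}{c|c|c|c}
\text{interval}&\xi_0&\text{tangent at the endpoints}&F\text{ at the endpoints}\\\hline
{[0,0.25]}&0.15&0.8314,\ 0.8434&0.8299,\ 0.8425\\
{[0.25,0.6]}&0.35&0.8434,\ 0.8826&0.8425,\ 0.8817\\
{[0.6,0.75]}&0.70&0.8867,\ 0.9301&0.8817,\ 0.9284\\
{[0.75,0.8]}&0.77&0.9322,\ 0.9644&0.9284,\ 0.9596\\
{[0.8,0.88]}&0.82&0.9649,\ 1.0909&0.9596,\ 1.0743\\
{[0.88,0.9]}&0.88&1.1799,\ 1.2860&1.0743,\ 1.1435\\
{[0.9,15/16]}&0.93&1.2013,\ 1.7508&1.1719,\ 1.7395
\end{array}
\]
The third column is rounded down and the fourth is rounded up. This proves \eqref{major}.

By Lemma~\ref{lem:poisson}, $\sum\xi^{19/6}M(\xi)\le0.9631\,Jb^3$. Now \eqref{dual} and \eqref{young} give
\[
\lambda U(t)^3\le\frac{27}{256}\Bigl(\frac98\Bigr)^4(1+t^2/5)^4\,\frac{(0.9631J)^3}{b^2}\le0.372\,t^2(1+t^2/5)^4 .\qedhere
\]
\end{proof}

The second estimate is sharper and concerns the scale of one edge.

\begin{lemma}\label{lem:small}
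We have $\lambda\,(Pv(0))^3\le0.0845$.
\end{lemma}

\begin{proof}
Take $t=g_1$. Since $g\le g_1$ on $\Z^3_*$ and $g_0-g_1=1$, we have $U(g_1)=v(0)-f(0)=Pv(0)$.

Let $b=4$ and $A=4g_1$. Put $\Phi=A\phi$ on $\Z^3_*$, $\Phi(0)=g_1$, and $\chi=\Phi-\min\{g,g_1\}$. Then $\chi=0$ for $s\le1$, and $\chi=A\phi-g>0$ for $s\ge2$.

For $s\le1$ take $\rho=-\Delta\Phi$. It vanishes at $0$, and its total mass on the six neighbors of $0$ is
\[
A\Bigl(\frac54-\frac4{\sqrt{17}}-\frac1{\sqrt{19}}\Bigr)\in(0,0.1042).
\]
For $s\ge2$, \eqref{plummer} and $(1-\xi)^2\ge\frac34-\xi$ allow the choice $\rho=AR^{-5/2}(8.04+0.49\xi)$. By \eqref{dual} and \eqref{young},
\begin{equation}\label{smallbound}
\lambda\bigl(0.8958\,Pv(0)\bigr)^3\le\frac{27}{256}A^4\,2^{-38}\Bigl(\sum_{s\ge2}\xi^{19/6}H\Bigr)^3,
\end{equation}
where the sum is over vertices and $H=(8.04+0.49\xi)^{4/3}(R^{1/2}\chi)^{-1/3}$.

If $s\ge8$, then $\xi\le2/3$. By Lemma~\ref{lem:g} and $R^{1/2}\phi\ge1+\xi/32$,
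\[
H\le(8.04+0.49\xi)^{4/3}\Bigl(A(1+\xi/32)-\tfrac12(1-\xi)^{-1/2}\Bigr)^{-1/3}.
\]
The right side is a product of positive increasing convex functions, so it is convex. It is less than $13.88$ at $\xi=0$ and less than $15.81$ at $\xi=2/3$. Hence
\[
H\le\ell(\xi):=13.88+2.9\xi\qquad\text{for }s\ge8 .
\]
By Lemma~\ref{lem:poisson}, $\sum_{\Z^3}\xi^{19/6}\ell(\xi)<2118$.

On the remaining orbits we use the table of $g$ and set $H=0$ for $s\le1$. The last row below bounds the sum of $\xi^{19/6}(H-\ell)$ over each orbit.
\[
\begin{array}{c|ccccccc}
s&0&1&2&3&4&5&6\\\hline
H\le&0&0&19.28&17.33&17.35&16.44&16.00\\
\text{sum}\le&-16.7&-82.2&23.4&4.7&3.5&3.6&0.1
\end{array}
\]
Thus $\sum_{s\ge2}\xi^{19/6}H<2055$. The right side of \eqref{smallbound} is then less than $0.0607$, and $0.0607/0.8958^3<0.0845$.
\end{proof}

\subsection{The height of a solution}

\begin{proposition}\label{prop:height}
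Let $3<q\le4$. Every positive solution of \eqref{LE} on $\Z^3$ satisfies $\sup u^{q-1}>(qg_0)^{-1/2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:max} we may assume that $u$ is maximal at $0$. Then $v=u/u(0)$ and $\lambda=u(0)^{q-1}$ satisfy
\[
\lambda v^4\le f=\lambda v^q\le\lambda,\qquad Pv(0)=1-\lambda .
\]
Since $1=\sum gf\le U(t)+\lambda T(t)$, Lemma~\ref{lem:large} gives
\begin{equation}\label{excl}
\lambda\bigl(1-\lambda T(t)\bigr)_+^3\le0.372\,t^2(1+t^2/5)^4,\qquad0<t\le1/3 .
\end{equation}
We exclude successive ranges of $\lambda$.

\smallskip\noindent\textbf{Case 1: $\lambda\le0.025$.}
Take $t=\sqrt\lambda<0.16$. By Lemma~\ref{lem:T}, $\lambda T(t)\le0.275$. Then \eqref{excl} gives $0.725^3\le0.372\cdot1.005^4$. This is false, since the left side exceeds $0.381$ and the right side is less than $0.380$.

\smallskip\noindent\textbf{Case 2: $0.025\le\lambda\le0.13$.}
For the values of $t$ below, $T(t)$ is a finite sum of tabulated values. The left side of \eqref{excl} is log-concave in $\lambda$, so its minimum on an interval is taken at an endpoint.
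\[
\begin{array}{c|c|c|c|c}
\lambda&t&T(t)\le&\text{left side}\ge&\text{right side}\le\\\hline
{[0.025,0.05]}&g(211)&6.467&0.0147&0.0141\\
{[0.05,0.09]}&g(111)&3.621&0.0274&0.0269\\
{[0.09,0.13]}&g(110)&2.297&0.0448&0.0445
\end{array}
\]
Each row contradicts \eqref{excl}.

\smallskip\noindent\textbf{Case 3: $0.13\le\lambda\le0.4$.}
On this interval $\lambda(1-\lambda)^3>0.0856$, contrary to Lemma~\ref{lem:small}.

\smallskip\noindent\textbf{Case 4: $0.4\le\lambda\le\lambda_*=(qg_0)^{-1/2}$.}
Let $\beta=(q-1)/3\le1$. The average $\bar v$ satisfies $-\Delta\bar v\ge\lambda\bar v^q$ and equals $1-\lambda$ on the neighbors of $0$. By concavity,
\[
-\Delta(\bar v^\beta)\ge\beta\bar v^{\beta-1}(-\Delta\bar v)\ge\beta\lambda(\bar v^\beta)^4 .
\]
Lemma~\ref{lem:small}, applied to $\bar v^\beta$, gives $(q-1)\lambda(1-\lambda)^{q-1}\le0.2535$. The left side decreases in $\lambda$ for $\lambda>1/q$. Hence
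\[
\Lambda(q):=(q-1)\lambda_*(1-\lambda_*)^{q-1}\le0.2535 .
\]
Since $\Lambda(4)>0.2552$, it suffices to show that $\Lambda$ decreases on $[3,4]$. We compute
\[
(\log\Lambda)'=\Bigl[\frac1{q-1}+\log(1-\lambda_*)\Bigr]+\frac{\lambda_*(1-g_0\lambda_*)}{2(1-\lambda_*)} .
\]
The last term is at most $\frac12(\sqrt{g_0}-\sqrt{g_1})^2<0.1315$. The bracket decreases in $q$, because
\[
\frac{\lambda_*}{2(1-\lambda_*)}<\frac49\le\frac q{(q-1)^2},
\]
and at $q=3$ it is less than $-0.1327$. Thus $\Lambda'<0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z3}]
There are no positive solutions for $q\le3$. So Lemmas~\ref{lem:K} and \ref{lem:A} and Proposition~\ref{prop:height} verify the hypotheses of Proposition~\ref{prop:threshold} with $q_1=4$.
\end{proof}

\section{Existence and nonexistence on spread-out lattices}\label{sec:spread}

In this section $L$ is large and all constants depend only on $d$. Put
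\[
\varepsilon=L^{-d},\qquad\langle x\rangle=1+|x|/L,\qquad\delta=q(d-2)-d .
\]
The following estimate is standard; we include the short proof.

\begin{lemma}\label{lem:spreadg}
We have $1\le g_0\le1+C\varepsilon$, and $g(x)\asymp\varepsilon\langle x\rangle^{2-d}$ for $x\ne0$.
\end{lemma}

\begin{proof}
Let $Q$ be the average over the full cube, which has $n=(2L+1)^d$ points. Then $g=\frac{n-1}n\sum_{k\ge0}Q^k(0,\cdot)$ and $Q^k(0,x)=\prod_ip_k(x_i)$. Here $p_k$ is the law of a sum of $k$ independent uniform variables on $\{-L,\dots,L\}$.

This law is symmetric and unimodal, and Fourier inversion gives $p_k\le C/(L\sqrt k)$ for $k\ge1$. Unimodality and Hoeffding's inequality then give
\[
p_k(j)\le\frac C{L\sqrt k}\,e^{-j^2/(8kL^2)} .
\]
By Chebyshev's inequality and this upper bound, the set $cL\sqrt k\le|j|\le2L\sqrt k$ has mass at least $1/4$, for a small $c>0$. By unimodality, $p_k(j)\ge1/(16L\sqrt k)$ for $|j|\le cL\sqrt k$. Summing over $k$ proves the lemma.
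\end{proof}

Since $\langle x-y\rangle\le\langle x\rangle\langle y\rangle$, condition \eqref{K} holds with $\gamma=C_0\varepsilon$. We fix this choice. Then $\theta=1+O(\varepsilon)$ and $h\asymp\langle x\rangle^{2-d}$. Splitting the convolution into $|x-y|\le|x|/2$ and its complement, we obtain
\begin{equation}\label{conv}
K(h^q)\le\frac C\delta\,h,\qquad\sum_{x\ne0}h^{q+1}\le\frac C\varepsilon,\qquad0<\delta\le1 .
\end{equation}

The next lemma is a quantitative form of the usual iteration at the Serrin exponent. For Liouville theorems just above that exponent on the standard lattice, see \cite{GN26,Quant26}.

\begin{lemma}\label{lem:spreadheight}
Let $0<\delta\le1$, let $u$ be a positive solution of \eqref{LE}, and put $\lambda=\sup u^{q-1}$. Then
\[
1-g_0\lambda\le C\delta^{1/q},\qquad\lambda^q\varepsilon^{q-1}\le C\delta .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:max}, assume that $u$ is maximal at $0$. Let $v=u/u(0)$ and $f=\lambda v^q\le\lambda$. For $r\ge1$ put
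\[
\mathcal M(r)=\varepsilon\sum_{|y|\le rL}f(y),\qquad X(r)=\lambda r^{-\delta}\mathcal M(r)^{q-1}.
\]
Since $v=Gf$, we have $v(x)\ge cr^{2-d}\mathcal M(r)$ for $|x|\le2rL$. Sum $\lambda v^q$ over the ball $|x|\le rL$ and over the annulus $rL<|x|\le2rL$. This gives
\[
\mathcal M(r)\ge cX(r)\mathcal M(r),\qquad\mathcal M(2r)-\mathcal M(r)\ge cX(r)\mathcal M(r).
\]
So $X$ is bounded, and $X(2r)\ge2^{-\delta}(1+cX(r))^{q-1}X(r)$. If the factor multiplying $X(r)$ exceeded $1$ for some $r$, then $X(2^jr)$ would grow geometrically. Therefore
\begin{equation}\label{X}
X(r)\le C\delta,\qquad r\ge1 .
\end{equation}
Taking $r=1$ and using $\mathcal M(1)\ge\varepsilon\lambda$ gives the second assertion.

Since $\delta=(q-1)(d-2)-2$, \eqref{X} and a dyadic decomposition give
\[
\sum_{|x|>rL}gf\le C\Bigl(\frac\delta{\lambda r^2}\Bigr)^{1/(q-1)},\qquad
\sum_{x\ne0}gf\le C\Bigl(\frac\delta\lambda\Bigr)^{1/(q-1)} .
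\]
Also $\sum_{0<|x|\le rL}gf\le C\lambda r^2$. If $\lambda>\delta^{1/q}$, use the bound for the full sum. Otherwise use the other two bounds with $r^2=\delta^{1/q}/\lambda$. In both cases,
\[
1-g_0\lambda=\sum_{x\ne0}gf\le C\delta^{1/q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Define $q_1$ by $q_1(d-2)-d=\delta_1:=C_1\varepsilon^{2/(d-2)}$, where $C_1$ is a large constant.

To verify (A), choose $\lambda$ with $1-\theta\lambda=3\gamma$. Then $\lambda<1$, and $\lambda\to1$ as $L\to\infty$. In particular, $\lambda\ge1/(q_1\theta)$ for large $L$. Moreover,
\[
B(\lambda)=\frac{3-\lambda}{3\gamma}\ge\frac2{3\gamma},\qquad z:=z_{q_1}(\lambda)\le(3\gamma)^{2/(d-2)} .
\]
If $C_1$ is large enough, \eqref{conv} gives $h+zK((2h)^{q_1})\le2h$. Hence $w_{q_1,z}\le2h$, and $N_{q_1}(z)\le Cz/\varepsilon<B(\lambda)$ for large $L$.

To verify (B), let $u$ be a positive solution with $q\le q_1$, so that $0<\delta\le\delta_1$. By Lemma~\ref{lem:spreadheight}, $\sup u^{q-1}\to1$ as $L\to\infty$, uniformly in $u$ and $q$. On the other hand, $\lambda_*(q)\to\sqrt{(d-2)/d}<1$. So (B) holds for large $L$.

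Proposition~\ref{prop:threshold} now gives (i)--(iii) with $q_c<q_1$. The second bound of Lemma~\ref{lem:spreadheight}, applied at $q=q_c$, gives
\[
q_c(d-2)-d\ge c\,\varepsilon^{q_c-1}\ge c\,\varepsilon^{2/(d-2)}\varepsilon^{\delta_1/(d-2)} .
\]
Since $\varepsilon^{\delta_1}\to1$ and $\varepsilon^{2/(d-2)}=L^{-2d/(d-2)}$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP85} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 185--212.

\bibitem{BC98} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.

\bibitem{CGS89} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.

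\bibitem{CHZ25} H. Chen, B. Hua and F. Zhou, On positive solutions of Lane--Emden equations on the integer lattice graphs, arXiv:2510.08947.

\bibitem{GN26} N. Garay and J. Novoa, Failure of the subcritical Liouville property for the Lane--Emden equation on $\Z^d$, arXiv:2612.03397.

\bibitem{GS81} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GB00} M. L. Glasser and J. Boersma, Exact values for the cubic lattice Green functions, J. Phys. A 33 (2000), 5017--5023.

\bibitem{GSV20} A. Grigor'yan, Y. Sun and I. Verbitsky, Superlinear elliptic inequalities on manifolds, J. Funct. Anal. 278 (2020), 108444.

\bibitem{GHHS} Q. Gu, L. Hao, X. Huang and Y. Sun, Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs, arXiv:2604.24932.

\bibitem{GHS23} Q. Gu, X. Huang and Y. Sun, Semi-linear elliptic inequalities on weighted graphs, Calc. Var. Partial Differential Equations 62 (2023).

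\bibitem{HW74} P. Hartman and G. S. Watson, ``Normal'' distribution functions on spheres and the modified Bessel functions, Ann. Probab. 2 (1974), 593--607.

\bibitem{HJ26} Z. He and C. Ji, Singular limit of lattice graphs and its application to critical Lane--Emden equations on lattice graphs, arXiv:2606.03150.

\bibitem{HL21} B. Hua and R. Li, The existence of extremal functions for discrete Sobolev inequalities on lattice graphs, J. Differential Equations 305 (2021), 224--241.

\bibitem{KV99} N. J. Kalton and I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{LL10} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{Ma97} Y. Martel, Uniqueness of weak extremal solutions of nonlinear elliptic problems, Houston J. Math. 23 (1997), 161--168.

\bibitem{QS26} Y. Qin and Y. Sun, Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds, arXiv:2610.22803.

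\bibitem{Quant26} \emph{A quantitative Liouville theorem beyond the Serrin exponent for the discrete Lane--Emden equation on $\Z^d$}, preprint, arXiv:2612.19922.

\bibitem{Wa39} G. N. Watson, Three triple integrals, Quart. J. Math. Oxford 10 (1939), 266--276.

\bibitem{Yor80} M. Yor, Loi de l'indice du lacet brownien, et distribution de Hartman--Watson, Z. Wahrsch. Verw. Gebiete 53 (1980), 71--95.

\end{thebibliography}

\end{document}
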